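\documentclass[prl,aps]{revtex4}
\usepackage{bm,amsmath,amssymb}
\begin{document}

\title{Mass transfer by giant fluctuations under gravity: the nonlinear theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linearized fluctuating hydrodynamics predicts that gravity slows down diffusion in a stably stratified liquid. We determine this effect in the nonlinear equation that holds at large Schmidt number, without a closure and without linearizing the buoyancy term. We prove that in a large sample the diffusion coefficient is lowered by $0.0351\,(k_BT/\rho\nu)(\beta g|\nabla c|/\nu D)^{1/4}$. The relative error vanishes as a power of the ratio between the molecular and the gravitational length, and the estimate is uniform in the sample size. Here $D$ is the coefficient measured without gravity. The one-loop formula, which contains the bare coefficient $D_0$, overestimates the effect by the factor $(D/D_0)^{1/4}$. The proof also yields the spectrum and the Gaussian statistics of the fluctuations at the roll-off scale.
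\end{abstract}

\maketitle

Optical experiments show that a diffusing liquid mixture carries concentration fluctuations far larger than the equilibrium ones \cite{VG,BVG}. They grow with wavelength until buoyancy quenches them \cite{SS}. Brogioli and Vailati \cite{BV} computed the mass carried by these fluctuations in the linearized theory. They obtained a flow of Fick's form, and found that gravity reduces its coefficient from $D$ to
\begin{equation}\label{BVeq}
D_R=D-A\,\frac{k_BT}{\rho\nu}\left(\frac{\beta g|\nabla c|}{\nu D_0}\right)^{1/4},\qquad A\simeq0.0351 .
\end{equation}
Here $\nu$ is the kinematic viscosity, $\beta$ the solutal expansion coefficient and $D_0$ the bare diffusion coefficient. Equation (\ref{BVeq}) comes from the first order of an expansion which is not controlled in a liquid, where the fluctuations carry a large part of the flow. It also still depends on $D_0$, which cannot be measured and which becomes negative if the cut-off is removed at fixed $D$.

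The theory without gravity has since been put on firmer ground. The flow due to fluctuations was observed in particle simulations \cite{DBFG}. Donev, Fai and Vanden-Eijnden \cite{DFV} derived a nonlinear equation for the limit of large Schmidt number, in which Fick's law for the mean is exact and the correlation functions obey closed equations \cite{EJ}. Delong \emph{et al.} \cite{Delong} wrote down the same limit with gravity. Buoyancy then produces a term quadratic in the fluctuations, and the equations no longer close. Ref.~\cite{Delong} proposes to linearize with $D$ in place of $D_0$. Very recently Jafari \cite{Jafari} restored closure by dropping the quadratic term on the basis of power counting, and recovered the linearized structure factor. Both prescriptions suggest replacing $D_0$ by $D$ in Eq.~(\ref{BVeq}), but neither bounds what is discarded. Rigorous central limit theorems are known for related equations with transport noise \cite{GL,KLM}. To our knowledge they do not cover buoyancy or the stationary flow in a sample of arbitrary size.

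We will keep the quadratic term and prove that Eq.~(\ref{BVeq}), with $D$ in place of $D_0$, gives the true leading correction. The fluctuations are not assumed to be small or Gaussian. The proof applies to every stationary state, and its error bound does not deteriorate as the sample grows.

We consider a periodic cube of side $L$, with $\hat{\mathbf z}=\mathbf g/g$. The concentration is $c=c_0+G(z+h)$, where $G>0$ is the imposed gradient and $h$ is periodic with zero spatial mean. We take $\beta>0$, so that the stratification is stable. The equation of Refs.~\cite{DFV,Delong,Jafari} is
\begin{equation}\label{model}
\partial_tc+(\mathbf w+\mathbf v)\circ\bm\nabla c=D_0\nabla^2c,
\qquad
\mathbf v=\frac{\rho\beta gG}{k_BT}\,\mathsf R*(h\hat{\mathbf z}),
\end{equation}
where $\circ$ is the Stratonovich product and $*$ is convolution. The field $\mathbf v$ is the Stokes flow driven by buoyancy. The thermal velocity $\mathbf w$ is Gaussian, with covariance $2\mathsf R(\mathbf x-\mathbf x')\delta(t-t')$, and
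\begin{equation}\label{oseen}
\mathsf R(\mathbf x)=\int_{\mathbf q}e^{i\mathbf q\cdot\mathbf x}\,\hat{\mathsf R}(\mathbf q),\qquad
\hat{\mathsf R}(\mathbf q)=\frac{k_BT}{\rho\nu}\,\frac{f(q)}{q^2}\left(\mathsf 1-\frac{\mathbf q\mathbf q}{q^2}\right).
\end{equation}
The symbol $\int_{\mathbf q}$ stands for $L^{-3}$ times the sum over the nonzero wave vectors of the cube. The molecular cut-off $f$ is any compactly supported function with $0\le f\le1$ and $f=1$ for $q\le Q$. It filters the force as well as the velocity, so the same kernel appears in $\mathbf v$ and in $\mathbf w$. The sharp cut-off of Ref.~\cite{BV} is a special case. As in Ref.~\cite{Jafari}, we omit the molecular noise current, and with it the equilibrium fluctuations and barodiffusion.

We write $\mathbf w=\sum_l\bm\sigma_l(\mathbf x)\dot B_l$, a finite sum of divergence-free modes driven by independent Brownian motions. By cubic symmetry $\mathsf R(0)=D_f\mathsf 1$. With $\mathbf n=\hat{\mathbf z}+\bm\nabla h$, the It\^o form of Eq.~(\ref{model}) is
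\begin{equation}\label{ito}
dh=(D\nabla^2h-v_z-\mathbf v\cdot\bm\nabla h)\,dt-\sum_l\bm\sigma_l\cdot\mathbf n\,dB_l,
\qquad D=D_0+D_f .
\end{equation}
For $D_0>0$ this equation is parabolic, and $\mathbf v$ contains finitely many modes. Stationary solutions with finite variance are then obtained by the usual Galerkin and time-averaging construction \cite{FG}, based on the energy balance (\ref{energy}) below. We take any one of them. Brackets denote the average over this state and over the cube, and $\|u\|^2=\langle|u|^2\rangle$. The It\^o noise has zero mean, so the mean vertical mass flow is
\begin{equation}\label{flow}
j=-\rho D_RG,\qquad D_R=D-\langle hv_z\rangle .
\end{equation}
In particular $D$ is the exact diffusion coefficient of the same sample at $g=0$.

Let $\theta$ be the angle between $\mathbf q$ and $\hat{\mathbf z}$, and define
\begin{equation}\label{qro}
q_{RO}=\left(\frac{\beta gG}{\nu D}\right)^{1/4},\qquad
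A_L=\frac1{q_{RO}}\int_{\mathbf q}\frac{q_{RO}^4\sin^4\theta}{q^2\,(q^4+q_{RO}^4\sin^2\theta)} .
\end{equation}
Our result is the following. \emph{There are absolute constants $\alpha>0$ and $C$ such that, if}
\begin{equation}\label{hyp}
Q/q_{RO}\ge C,\qquad q_{RO}L\ge1,\qquad D_0/D\ge(q_{RO}/Q)^\alpha ,
\end{equation}
\emph{then every stationary state of finite variance satisfies}
\begin{equation}\label{main}
\left|D_R-D+A_L\frac{k_BT}{\rho\nu}\,q_{RO}\right|\le C\left(\frac{q_{RO}}Q\right)^{\alpha}\frac{k_BT}{\rho\nu}\,q_{RO}.
\end{equation}

We now derive this estimate. We use units in which $q_{RO}=D=1$, and set
\[
\epsilon=\frac{k_BT\,q_{RO}}{\rho\nu D},\qquad b=\frac{D_0}D=1-D_f,\qquad \gamma(\mathbf q)=\frac{f(q)\sin^2\theta}{q^2}.
\]
Then $\hat R_{zz}=\epsilon\gamma$ and $v_z=\Gamma h$, where $\Gamma$ multiplies Fourier components by $\gamma$. From now on $C$ denotes absolute constants which may change from line to line.

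Since $L\ge1$, the reciprocal cell centered at $\mathbf q\ne0$ has side at most $2\pi$, and its points have modulus between $q/8$ and $2q$. The sums below can therefore be compared with integrals, uniformly in $L$. For example, $1\ge D_f\ge\frac23\epsilon\int_{q\le Q}q^{-2}$ gives
\begin{equation}\label{epsQ}
\epsilon\le C/Q .
\end{equation}

The structure factor $S$ of $h$ is normalized so that $\|\psi*h\|^2=\int_{\mathbf q}|\hat\psi|^2S$ for any filter $\psi$. We have to compare
\begin{equation}\label{Xdef}
X=\langle hv_z\rangle=\int_{\mathbf q}\gamma S
\qquad\text{with}\qquad
X_0=\int_{\mathbf q}\gamma S_0,\quad S_0=\frac{\epsilon\gamma}{q^2+\gamma}.
\end{equation}
Note that $X_0\le C\epsilon$ and $|X_0-\epsilon A_L|\le C\epsilon Q^{-3}$. Equation (\ref{oseen}) and $f^2\le f$ also give $\|\bm\nabla\mathbf v\|^2\le X$.

Advection by $\mathbf v$ conserves $\langle h^2\rangle$. It\^o's formula for this quantity gives $0=-\|\bm\nabla h\|^2-X+D_f\|\mathbf n\|^2$, that is,
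\begin{equation}\label{energy}
X+b\|\bm\nabla h\|^2=D_f .
\end{equation}
Hence $D_R=1-X=b\|\mathbf n\|^2$. In ordinary units this shows that $D_0\le D_R\le D$ at any strength of gravity. We shall use it in the form $\|\mathbf n\|\le b^{-1/2}$.

Two difficulties prevent a direct calculation of $X$. The equation for $S$ contains third moments, on which Eq.~(\ref{energy}) gives no information. Moreover, even with the spectrum $S_0$, the variance of $\mathbf v$ grows in proportion to $L$, as it does in sedimentation \cite{CL}. We avoid both by testing Eq.~(\ref{ito}) with functions of bounded slope, so that only second moments and only increments of $\mathbf v$ appear. The use of nonlinear functions of a filtered field goes back to Ref.~\cite{DL}, and the increment form of the commutator below to Ref.~\cite{CET}.

We introduce an auxiliary length $a$, smaller than a suitable absolute constant, and assume for the moment that
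\begin{equation}\label{aux}
b\ge a^{1/8},\qquad \epsilon\le a^4,\qquad Q\ge a^{-3}.
\end{equation}
Let $K(\mathbf y)=e^{-y/a}/4\pi a^2y$, so that $\hat K=(1+a^2q^2)^{-1}$. We split $h$ into a smooth part $\chi=K*h$ and a remainder $\zeta=h-\chi=-a^2\nabla^2\chi$, and define
\begin{equation}\label{Edef}
E=\int_{\mathbf q}q^2\hat KS=\langle\bm\nabla h\cdot\bm\nabla\chi\rangle=\|\bm\nabla\chi\|^2+a^{-2}\|\zeta\|^2 .
\end{equation}

For a filter $\psi$, let $\mathcal C_\psi=\psi*(\mathbf v\cdot\bm\nabla h)-\mathbf v\cdot\bm\nabla(\psi*h)$. Incompressibility gives
\[
\mathcal C_\psi(\mathbf x)=\int d\mathbf y\;\bm\nabla\psi(\mathbf y)\cdot[\mathbf v(\mathbf x-\mathbf y)-\mathbf v(\mathbf x)]\,[h(\mathbf x-\mathbf y)-h(\mathbf x)] .
\]
The increment of $\mathbf v$ has norm at most $yX^{1/2}$. The increment of $h$ has norm at most $(y+2a)E^{1/2}$, because $\min(q^2y^2,4)\le(y^2+4a^2)q^2\hat K$. The Schwarz inequality then yields
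\begin{equation}\label{comm}
\langle|\mathcal C_\psi|\rangle\le(XE)^{1/2}\int d\mathbf y\,|\bm\nabla\psi|\,y\,(y+2a).
\end{equation}
For $\psi=K$ the integral equals $Ca$. We shall also need the local noise intensity
\[
W_\psi=\tfrac12\sum_l[\psi*(\bm\sigma_l\cdot\mathbf n)]^2 .
\]

Our first task is to bound the dissipation at large scales from above. The remainder obeys
\begin{equation}\label{zeta}
d\zeta=(\nabla^2\zeta-\Gamma\zeta-\mathbf v\cdot\bm\nabla\zeta+\mathcal C_K)\,dt-\sum_l[\bm\sigma_l\cdot\mathbf n-K*(\bm\sigma_l\cdot\mathbf n)]\,dB_l .
\end{equation}
Half the sum of the squared noise coefficients equals $D_f|\mathbf n|^2-U$, where
\[
U=2\,\mathbf n\cdot(\mathsf N*\mathbf n)-W_K,\qquad \mathsf N(\mathbf y)=K(\mathbf y)\mathsf R(\mathbf y).
\]
We choose a function $F$ with
\[
F'(\zeta)=M\arctan(\zeta/M),\qquad m\equiv F''(\zeta)=\frac1{1+\zeta^2/M^2},\qquad M=a^{-1/4}.
\]
It has the elementary properties
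\begin{equation}\label{Fprop}
|F'|\le\min\left(|\zeta|,\frac{\pi M}2\right),\qquad \zeta F'\ge m\zeta^2,\qquad 0\le1-m\le\min\left(\frac{\zeta^2}{M^2},\frac{|\zeta|}{2M}\right).
\end{equation}
The advection term averages to zero in It\^o's formula for $\langle F(\zeta)\rangle$, and stationarity gives
\begin{equation}\label{itoF}
0=\langle m(D_f|\mathbf n|^2-|\bm\nabla\zeta|^2)\rangle-\langle F'\,\Gamma\zeta\rangle+\langle F'\mathcal C_K\rangle-\langle mU\rangle .
\end{equation}
In the first term we insert
\[
D_f|\mathbf n|^2-|\bm\nabla\zeta|^2=D_f(1+2\partial_zh)-b|\bm\nabla h|^2+|\bm\nabla\chi|^2+2\bm\nabla\zeta\cdot\bm\nabla\chi .
\]
Since $m\bm\nabla\zeta=\bm\nabla F'$, integration by parts gives
\begin{equation}\label{parts}
\langle m\,\partial_z\zeta\rangle=0,\qquad \langle m\bm\nabla\zeta\cdot\bm\nabla\chi\rangle=a^{-2}\langle\zeta F'\rangle .
\end{equation}
Adding Eqs.~(\ref{energy}) and (\ref{itoF}), and using $\langle\partial_z\chi\rangle=0$, we obtain the exact identity
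\begin{align}
H&\equiv X+b\langle(1-m)|\bm\nabla h|^2\rangle+\langle m|\bm\nabla\chi|^2\rangle+2a^{-2}\langle\zeta F'\rangle\nonumber\\
&=D_f\langle(1-m)(1+2\partial_z\chi)\rangle+\langle F'\,\Gamma\zeta\rangle-\langle F'\mathcal C_K\rangle+\langle mU\rangle .\label{H}
\end{align}

The four terms that define $H$ are nonnegative, so $X\le H$. They also control $E$. Indeed, by Eqs.~(\ref{Edef}) and (\ref{parts}),
\[
E=\langle(1-m)\bm\nabla h\cdot\bm\nabla\chi\rangle+\langle m|\bm\nabla\chi|^2\rangle+a^{-2}\langle\zeta F'\rangle\le(HE/b)^{1/2}+H ,
\]
and therefore
\begin{equation}\label{EH}
E\le3H/b\le3a^{-1/8}H .
\end{equation}

Let us estimate the second line of Eq.~(\ref{H}). By Eqs.~(\ref{Edef}) and (\ref{Fprop}), its first term is at most $(a^2/M^2+a/M)E\le2a^{5/4}E$. From $\gamma\le q^{-2}$ we get $\gamma^2(1-\hat K)^2\le a^2\gamma$, so the second term is at most $a^2(XE)^{1/2}$. By Eq.~(\ref{comm}), the third is at most $CMa(XE)^{1/2}=Ca^{3/4}(XE)^{1/2}$.

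For the last term, the Fourier transform of $\mathsf N$ satisfies
\[
|\hat{\mathsf N}(\mathbf q)|\le\epsilon\int_{\mathbf p}\frac{1}{p^2\,(1+a^2|\mathbf q-\mathbf p|^2)}\le\frac{C\epsilon}{a(1+aq)},
\]
since the corresponding integral over $d^3p$ equals $2\pi^2\arctan(aq)/a^2q$. Hence $\|\mathsf N*\bm\nabla h\|\le C(\epsilon/a)E^{1/2}$. Also $\mathsf N*\hat{\mathbf z}=\tau_1\hat{\mathbf z}$, where we put $\tau_k=\epsilon\int_{\mathbf q}\gamma\hat K^k\le C\epsilon/a$ for $k=1,2$. Using $\langle m\partial_zh\rangle=\langle m\partial_z\chi\rangle$ and $\|\mathbf n\|\le b^{-1/2}$, we find
\[
\langle m\,\mathbf n\cdot(\mathsf N*\mathbf n)\rangle\le\tau_1\langle m\rangle+C(\epsilon/a)(E/b)^{1/2}.
\]
Next, we expand the square in $W_K$ and discard its nonnegative part quadratic in $\bm\nabla h$. This leaves
\[
W_K\ge\tau_2+2\hat{\mathbf z}\cdot(\mathsf N'*\bm\nabla h),\qquad \mathsf N'(\mathbf y)=K(\mathbf y)\,(K*\mathsf R)(\mathbf y).
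\]
The transform of $\mathsf N'$ obeys the same bound as that of $\mathsf N$. Therefore
\[
\langle mU\rangle\le J+C(\epsilon/a)(E/b)^{1/2},\qquad
J=2\tau_1-\tau_2=\epsilon\int_{\mathbf q}\omega\gamma\le\frac{C\epsilon}a ,
\]
where $\omega=1-(1-\hat K)^2$ lies between $0$ and $1$. Collecting the four estimates,
\begin{equation}\label{Hbound}
H\le J+C\left[a^{5/4}E+a^{3/4}(XE)^{1/2}+\epsilon a^{-17/16}E^{1/2}\right].
\end{equation}

By Eq.~(\ref{EH}) and $X\le H$, the square bracket is at most $C(a^{11/16}H+\epsilon a^{-9/8}H^{1/2})$. For small $a$ it can be absorbed in the left side, giving $H\le C(\epsilon/a+\epsilon^2a^{-9/4})\le C\epsilon/a$. Thus
\begin{equation}\label{apriori}
X\le C\epsilon/a,\qquad E\le C\epsilon a^{-9/8}.
\end{equation}
With this bound on $E$, the square bracket is at most
\[
C\left[\epsilon a^{1/8}+a^{3/16}(\epsilon X)^{1/2}+\epsilon^{3/2}a^{-13/8}\right]\le Ca^{1/8}(\epsilon+X).
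\]

We now introduce the four-component field $\mathbf Y=(\bm\nabla\chi,\sqrt2\,\zeta/a)$. It is a linear filter of $h$, with spectrum $q^2\omega S$. Equation (\ref{Fprop}) shows that $H\ge X+\langle m|\mathbf Y|^2\rangle\ge X+\|m\mathbf Y\|^2$. We arrive at the required upper bound,
\begin{equation}\label{upper}
X+\|m\mathbf Y\|^2\le J+Ca^{1/8}(\epsilon+X).
\end{equation}
The weight $m$ changes $\mathbf Y$ only slightly in the mean, because
\begin{equation}\label{weight}
\langle|\mathbf Y-m\mathbf Y|\rangle\le\frac{\|\zeta\|\,\|\mathbf Y\|}{2M}\le a^{5/4}E\le C\epsilon .
\end{equation}

Our second task is to bound the two terms on the left of Eq.~(\ref{upper}) from below. We do this by computing a characteristic function along the linearized evolution, a standard way of identifying Ornstein--Uhlenbeck fields \cite{HS}. We call a real filter $\psi$ admissible if $\hat\psi$ is smooth, is supported in the band $a^3\le q\le a^{-3}$, and is bounded by $a^{-16}$ together with its derivatives up to fourth order. We write $O_a(u)$ for a quantity bounded by $Ca^{-r}u$, with $r\ge0$ an absolute constant. Thus $X$ and $E$ are $O_a(\epsilon)$.

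On the band $f=1$, and the linear decay rate is $\lambda=q^2+\gamma=q^2+q_\perp^2/q^4$, where $\mathbf q_\perp$ is the horizontal part of $\mathbf q$. There $\lambda\ge a^6$, and its derivatives up to fourth order are bounded by $Ca^{-18}$. Those of $e^{-s\lambda}$ are therefore bounded by $C(1+sa^{-18})^4e^{-sa^6}$.

For an admissible $\psi$, let $\hat\psi_s=e^{-s\lambda}\hat\psi$. By the Schwarz inequality and Parseval's identity, $\int d\mathbf y\,(1+y^2)|\bm\nabla\psi_s|$ is bounded by a constant times the $L^2$ norms of $\mathbf q\hat\psi_s$ and of its derivatives up to fourth order. It follows that
\begin{equation}\label{kernels}
\int_0^\infty ds\left[\sup|\hat\psi_s|^2+\int d\mathbf y\,|\bm\nabla\psi_s|\,y\,(y+2a)\right]=O_a(1).
\end{equation}

For $0<u\le1$, set $\phi_s=u\epsilon^{-1/2}\psi_s*h$ and $Z(s)=\langle e^{i\phi_s}\rangle$. At fixed $s$ we apply It\^o's formula to $e^{i\phi_s}$. The advection term again averages to zero. The linear drift $(\nabla^2-\Gamma)\phi_s$ equals $\partial_s\phi_s$. Stationarity thus gives
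\begin{equation}\label{Zeq}
\frac{dZ}{ds}=\frac{u^2}\epsilon\langle W_{\psi_s}e^{i\phi_s}\rangle+\frac{iu}{\epsilon^{1/2}}\langle\mathcal C_{\psi_s}e^{i\phi_s}\rangle .
\end{equation}

The intensity $W_{\psi_s}$ is close to the constant $I_s=\epsilon\int_{\mathbf q}\gamma|\hat\psi_s|^2$. To see this, let $W'=\frac12\sum_l[\psi_s*(\bm\sigma_l\cdot\bm\nabla h)]^2$. Then $|W_{\psi_s}-I_s|\le W'+2(I_sW')^{1/2}$, and
\[
\langle W'\rangle=\int_{\mathbf k}\int_{\mathbf q}|\hat\psi_s(\mathbf k)|^2\;\mathbf q\cdot\hat{\mathsf R}(\mathbf k-\mathbf q)\mathbf q\;S(\mathbf q),
\]
with the term $\mathbf k=\mathbf q$ omitted. As $\hat{\mathsf R}$ is transverse, $\mathbf q\cdot\hat{\mathsf R}(\mathbf k-\mathbf q)\mathbf q=\mathbf k\cdot\hat{\mathsf R}(\mathbf k-\mathbf q)\mathbf k$. This quantity is therefore at most $\epsilon\min(q^2,k^2)/|\mathbf k-\mathbf q|^2$.

For $\mathbf k$ in the band we have $\min(q^2,k^2)\le2a^{-4}q^2\hat K(q)$, and the sum of $|\mathbf k-\mathbf q|^{-2}$ over the band is at most $Ca^{-3}$. Hence $\langle W'\rangle\le Ca^{-7}\epsilon E\sup|\hat\psi_s|^2$. Since also $I_s\le Ca^{-3}\epsilon\sup|\hat\psi_s|^2$, we conclude that
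\begin{equation}\label{Wbound}
\langle|W_{\psi_s}-I_s|\rangle=O_a(\epsilon^{3/2})\sup|\hat\psi_s|^2 .
\end{equation}

By Eqs.~(\ref{comm}), (\ref{kernels}) and (\ref{Wbound}), Eq.~(\ref{Zeq}) reads $dZ/ds=(u^2I_s/\epsilon)Z+e(s)$, with $\int_0^\infty|e|\,ds=O_a(u\epsilon^{1/2})$. Moreover $Z(\infty)=1$ and $\int_0^\infty I_s\,ds=V/2$, where
\[
V=\int_{\mathbf q}|\hat\psi|^2S_0=O_a(\epsilon).
\]
Integration with the factor $\exp(-u^2\epsilon^{-1}\int_0^sI_{s'}ds')$, which never exceeds one, gives
\begin{equation}\label{gauss}
\left\langle\exp\left(iu\epsilon^{-1/2}\psi*h\right)\right\rangle=\exp\left(-\frac{u^2V}{2\epsilon}\right)+O_a(u\epsilon^{1/2}).
\end{equation}

Now let $\Phi$ be any real field with $\langle|\Phi-\psi*h|\rangle\le C\epsilon$. Replacing $\psi*h$ by $\Phi$ changes the left side of Eq.~(\ref{gauss}) by at most $Cu\epsilon^{1/2}$. From $x^2\ge2(1-\cos x)$ and $1-e^{-x}\ge x-x^2/2$ we get
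\[
\|\Phi\|^2\ge\frac{2\epsilon}{u^2}\left\langle1-\cos(u\epsilon^{-1/2}\Phi)\right\rangle\ge V-\frac{u^2V^2}{4\epsilon}-O_a\!\left(\frac{\epsilon^{3/2}}u\right).
\]
The choice $u=\epsilon^{1/6}$ gives $\|\Phi\|^2\ge V-Ca^{-r}\epsilon^{4/3}$, for some absolute $r\ge0$.

At this point we fix
\begin{equation}\label{choice}
a=Q^{-1/(3r+6)},\qquad \alpha=\frac1{8(3r+6)} .
\end{equation}
Then $a^{1/8}=Q^{-\alpha}$. For large $Q$, Eqs.~(\ref{hyp}) and (\ref{epsQ}) imply the provisional assumptions (\ref{aux}). They also imply $Ca^{-r}\epsilon^{1/3}\le a$, so that
\begin{equation}\label{lower}
\|\Phi\|^2\ge\int_{\mathbf q}|\hat\psi|^2S_0-\epsilon a .
\end{equation}

We are ready to combine the two bounds. Let $P$ be a smooth radial filter supported in the band, with $0\le\hat P\le1$ and $\hat P=1$ for $2a^3\le q\le a^{-3}/2$. We take it to be the difference of two rescalings of one fixed cut-off, so that $\int|P|\,d\mathbf y\le C$. The two filters $iq_j\hat P/q^2$, with $j=x,y$, are admissible, and so are the four filters that map $h$ to $P*\mathbf Y$. Indeed, their derivatives up to fourth order are at most $Ca^{-15}$.

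For the first two filters the squared moduli add up to $\gamma\hat P^2$, and we apply Eq.~(\ref{lower}) with $\Phi=\psi*h$. For the other four we take as $\Phi$ the components of $P*(m\mathbf Y)$. This is allowed by Eq.~(\ref{weight}), and $\|P*(m\mathbf Y)\|\le\|m\mathbf Y\|$. We obtain
\[
X\ge\int_{\mathbf q}\hat P^2\gamma S_0-2\epsilon a,\qquad
\|m\mathbf Y\|^2\ge\int_{\mathbf q}\hat P^2q^2\omega S_0-4\epsilon a .
\]

The factors $\hat P^2$ can be removed at small cost. Both $\gamma S_0$ and $q^2\omega S_0$ are at most $\epsilon/q^2$, so the region $q<2a^3$ contributes at most $C\epsilon a^3$. For $q>a^{-3}/2$ both are at most $2\epsilon/(a^2q^4)$, and this region contributes at most $C\epsilon a$. Hence
\begin{equation}\label{two}
X\ge X_0-C\epsilon a,\qquad \|m\mathbf Y\|^2\ge\int_{\mathbf q}q^2\omega S_0-C\epsilon a .
\end{equation}
Finally, $\epsilon\gamma=(q^2+\gamma)S_0$ implies
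\[
J-\int_{\mathbf q}q^2\omega S_0=\int_{\mathbf q}\omega\gamma S_0\le X_0 .
\]
Inserting the second inequality of Eq.~(\ref{two}) in Eq.~(\ref{upper}), we find $X\le X_0+Ca^{1/8}(\epsilon+X)$. Since $X_0\le C\epsilon$, this gives $X\le C\epsilon$. Together with the first inequality of Eq.~(\ref{two}), we have
\begin{equation}\label{final}
|X-X_0|\le C\epsilon\,Q^{-\alpha}.
\end{equation}
In ordinary units this is Eq.~(\ref{main}), and the proof is complete.

The same argument determines the spectrum. Let $\varphi(\mathbf q)$ be a fixed smooth even function, with compact support that avoids the vertical axis. For a small constant $\kappa$, the weights $w_\pm=\frac12\pm\kappa\varphi/\gamma$ lie between $\frac14$ and $\frac34$. For large $Q$ the filters $iq_j\hat Pw_\pm^{1/2}/q^2$ are admissible, and Eq.~(\ref{lower}) gives $\int_{\mathbf q}w_\pm\gamma(S-S_0)\ge-C\epsilon a$. The two left sides add up to $X-X_0$. Equation (\ref{final}) then bounds each of them from above as well, and their difference gives
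\begin{equation}\label{spectrum}
\left|\int_{\mathbf q}\varphi\,(S-S_0)\right|\le C_\varphi\,\epsilon\,Q^{-\alpha}.
\end{equation}
In this averaged sense, the structure factor of $c$ at wave vectors of order $q_{RO}$ is asymptotic to
\[
\frac{k_BT\,G^2}{\rho\nu D}\;\frac{\sin^2\theta}{q^4+q_{RO}^4\sin^2\theta}.
\]
This is the expression of Refs.~\cite{SS,Jafari}, now established with the quadratic buoyancy term present. Equation (\ref{gauss}) shows that the fluctuations at these scales become Gaussian as $q_{RO}/Q\to0$. It does not exclude non-Gaussian corrections of higher order.

Because Eq.~(\ref{main}) is uniform in $L$, we may pass to a macroscopic sample at fixed gravity. The summand in Eq.~(\ref{qro}) is continuous away from the origin and is bounded by $\min(q^{-2},q_{RO}^4q^{-6})$. The sum therefore tends to the integral evaluated in Ref.~\cite{BV},
\[
A=\frac1{8\sqrt2\,\pi}\int_0^\pi\sin^{7/2}\theta\,d\theta=\frac{\Gamma(9/4)}{8\sqrt{2\pi}\,\Gamma(11/4)}\simeq0.0351 ,
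\]
where $\Gamma$ now denotes Euler's function. For $q_{RO}L\to\infty$ we obtain
\begin{equation}\label{law}
D_R=D-A\,\frac{k_BT}{\rho\nu}\left(\frac{\beta g|\nabla c|}{\nu D}\right)^{1/4}\left[1+O\big((q_{RO}/Q)^\alpha\big)\right].
\end{equation}

The leading term of Eq.~(\ref{law}) contains only measurable quantities. It depends neither on the shape of the cut-off nor on how $D$ is divided between $D_0$ and $D_f$. The amplitude $A$ of the one-loop theory survives the nonlinear couplings, while its bare roll-off wave vector does not. For $D_0=D/16$, for instance, Eq.~(\ref{BVeq}) gives twice the true asymptotic correction. The conditions (\ref{hyp}) even allow $D_0/D$ to tend slowly to zero. The fluctuations then carry asymptotically the entire flow, as proposed in Ref.~\cite{BV}, and the ratio of the one-loop correction to the true one diverges. The mass flow contains a term proportional to $|\nabla c|^{5/4}$, so in an unbounded sample it has no power series in the gradient.

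The scope of the proof is limited in several ways. It concerns Eq.~(\ref{model}), and so leaves out walls, barodiffusion and fluid inertia, the last of which matters at the smallest wave vectors \cite{Delong}. It does not cover $D_0=0$. The exponent $\alpha$ that it provides is very small, and we have not evaluated $C$. The result is thus an asymptotic law, and it does not certify a numerical accuracy for a particular mixture.

To estimate the size of the leading term, we write $D=k_BT/6\pi\rho\nu\xi$, with $\xi$ the hydrodynamic radius. Equation (\ref{law}) becomes $(D-D_R)/D\simeq0.66\,q_{RO}\xi$. The values $q_{RO}=10^3\,\mathrm{cm}^{-1}$ and $\xi=10^{-7}\,\mathrm{cm}$ quoted in Ref.~\cite{BV} give $7\times10^{-5}$, and the effect grows with $\xi$ in macromolecular solutions. The product $q_{RO}\xi$ can be obtained from the measured roll-off and the measured diffusion coefficient. A comparison of the mass flow on the ground and in microgravity would therefore test this prediction without any adjustable parameter.

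\end{document}
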